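\documentclass[11pt]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{remark}[equation]{Remark}
\newcommand{\hil}[1]{X^{[#1]}}
\newcommand{\q}{\mathfrak q}
\newcommand{\br}{\mathbf r}
\newcommand{\bs}{\mathbf s}
\DeclareMathOperator{\Supp}{Supp}

\title[A direct proof of the generation theorem]
{A direct proof of the generation theorem for the cohomology ring
of Hilbert schemes of points on surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Li, Qin and Wang showed that the multiple-point classes $B_i(\gamma,n)$
generate the rational cohomology ring of the Hilbert scheme of $n$ points
on a smooth complex projective surface. We give a short proof by
exhibiting a triangular intersection matrix. It uses neither
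tautological sheaves nor commutation relations among operators.
\end{abstract}

\maketitle

\section{Introduction}

Let $\hil n$ be the Hilbert scheme of $n$ points on a smooth complex
projective surface $X$. The additive structure of its cohomology has
been understood since the 1990s. G\"ottsche \cite{Got} computed the Betti
numbers, and Nakajima \cite{Nak} and Grojnowski \cite{Gro} explained his
formula by means of operators $\q_r(\gamma)$, $\gamma\in H^*(X)$, which
form a Heisenberg algebra. The structure constants of this algebra are
intersection numbers, evaluated by Ellingsrud and Str\o mme \cite{ES2}.

Ring generators were first found for special surfaces, by Ellingsrud and
Str\o mme \cite{ES1}, Beauville \cite{Bea} and Markman \cite{Mar}. For a
general surface, Lehn \cite{Leh} related the cup product to the
Heisenberg algebra by computing the commutator of $\q_r(\gamma)$ with the
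boundary divisor. Building on this, Li, Qin and Wang \cite{LQW1} proved
that certain classes $G_i(\gamma,n)$, made from the Chern character of
the universal subscheme, generate $H^*(\hil n)$. Later work on such
classes includes the description of the ring for K3 surfaces by Lehn and
Sorger \cite{LS}, a counterpart for Chow groups by Negu\c t \cite{Neg},
and the explicit multiplication operators of Li and Shi \cite{LSh}.

This note concerns the generators introduced in \cite{LQW2}. Write
$|0\rangle$ for the unit of $H^*(\hil0)=\mathbb Q$, and for $0\le i<n$ set
$$B_i(\gamma,n)=\frac1{(n-i-1)!}\,\q_{i+1}(\gamma)\,
\q_1(1_X)^{n-i-1}|0\rangle\in H^*(\hil n).$$
Geometrically, this class imposes a point of multiplicity at least $i+1$
on a cycle dual to $\gamma$. Our purpose is to give a simpler proof of
the main theorem of \cite{LQW2}.

\begin{theorem}[Li--Qin--Wang]\label{main}
For every smooth complex projective surface $X$, every $n\ge1$ and every
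linear basis $S$ of $H^*(X)$, the classes $B_i(\gamma,n)$ with
$0\le i<n$ and $\gamma\in S$ generate the ring $H^*(\hil n)$.
\end{theorem}

The proof in \cite{LQW2} shows that the $G_i(\gamma,n)$ generate and then
compares the two families. It depends on Lehn's commutator theorems and
on the iterated commutator formulas of \cite{LQW1}. We work with the
$B_i(\gamma,n)$ alone. We write down $\dim H^*(\hil n)$ monomials in them
and pair these with equally many test cycles. A dimension count and the
local product structure of $\hil n$ show that the resulting matrix is
triangular with nonzero diagonal. Besides the smoothness of $\hil n$, we
need three classical numbers, recalled in Section~2: the dimension of the
punctual Hilbert scheme, the intersection number of \cite{ES2}, and the
total Betti number of $\hil n$. All three also underlie the earlier
proof. The argument occupies Section~3.

The closest earlier work in method is that of de Cataldo and Migliorini
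\cite{dCM}. Our test cycles come from their correspondences, which they
pair with one another by bounding supports and applying \cite{ES2}.
Support arguments of this kind already appear in \cite{Nak,Leh}. Here
the technique is applied to a cup product with arbitrarily many factors.
The idea that products of one-cycle classes should be triangular goes
back to Farahat and Higman \cite{FH} for symmetric groups. For $\hil n$,
leading terms of products were found in \cite{LQW3} with the operator
calculus. Thus we claim novelty for the proof, and not for the existence
of a monomial basis.

\medskip\noindent
{\bf Conventions:} Coefficients are rational, dimensions are complex,
subvarieties are reduced, and the topology is the classical one. We
write $H_*$ for Borel--Moore homology, which is ordinary homology for
compact varieties. Push-forward in cohomology is defined through
Poincar\'e duality. Products of classes are taken in increasing order of
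the index, and an empty product equals $1$.

\section{Results from \cite{Bri,ES2,Got}}

This section collects the definitions and the quoted results.

The variety $\hil n$ is smooth and projective of dimension $2n$
\cite{Fog}. For $\xi\in\hil n$ and $x\in X$, let $\ell(\xi_x)$ be the
length of $\xi$ at $x$. The Hilbert--Chow morphism sends $\xi$ to its
cycle $\sum_x\ell(\xi_x)\,x$. For $s\ge1$, put
$$M_s(x)=\{\xi\in\hil s\mid \Supp\xi=\{x\}\},\qquad
M_s=\bigcup_{x\in X}M_s(x).$$
Local coordinates on $X$ show that the support map $M_s\to X$ is a
locally trivial fibration with fibers $M_s(x)$.

\begin{theorem}\label{known}
{\rm (i) (\cite{Bri})} The variety $M_s(x)$ is irreducible of dimension
$s-1$. Hence $M_s$ is irreducible of dimension $s+1$.

{\rm (ii) (\cite[Theorem 1.1]{ES2})}
$\int_{\hil s}[M_s(x)]\cdot[M_s]=(-1)^{s-1}s$.

{\rm (iii) (\cite[Theorem 0.1]{Got})} If $b_{\rm ev}$ and $b_{\rm odd}$
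are the dimensions of the even and odd parts of $H^*(X)$, then
$$\sum_{n\ge0}\dim H^*(\hil n)\,t^n=
\prod_{r\ge1}\frac{(1+t^r)^{b_{\rm odd}}}{(1-t^r)^{b_{\rm ev}}}.$$
\end{theorem}

Nakajima's operators are needed only to define $B_i(\gamma,n)$. We recall
them in the form given in \cite[\S\S1.2, 2.1]{Leh}.

\begin{definition}
For $r\ge1$ and $m\ge0$, let
$Q^{[m+r,m]}\subset\hil{m+r}\times X\times\hil m$ be the closure of the
set of triples $(\eta\sqcup\zeta,x,\eta)$ with $x\notin\Supp\eta$ and
$\zeta\in M_r(x)$. With $\rho_1,\rho_2,\rho_3$ the three projections, set
$$\q_r(\gamma)(a)=\rho_{1*}\big([Q^{[m+r,m]}]\cdot\rho_2^*\gamma\cdot
\rho_3^*a\big),\qquad a\in H^*(\hil m).$$
\end{definition}

In \cite{LQW2} one starts from all triples $(\xi,x,\eta)$ in which
$\eta\subset\xi$ differ only at $x$. The variety above is the unique
component of top dimension of that set \cite[\S1.2]{Leh}, so the
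operators are the same.

Finally we recall intersection with supports; see \cite[Chapter 19]{Ful}
or \cite[\S2.6]{CG}. Let $p\colon N\to T$ be a holomorphic map of complex
manifolds. Let $W_0,\dots,W_k\subset N$ be closed analytic subsets of
pure codimension whose intersection $W$ is proper over $T$, and let
$D\subset T$ be a closed analytic subset containing $p(W)$. Put
$e=\dim N-\sum_j\operatorname{codim}W_j$. The cup product of the classes
$[W_j]\in H^*(N,N\setminus W_j)$ lies in
$H^{2\dim N-2e}(N,N\setminus W)\cong H_{2e}(W)$, so it pushes forward to
a class
\begin{equation}\label{support}
p_*\big([W_0]\cdots[W_k]\big)\in H_{2e}(D).
\end{equation}
This refines the usual push-forward of the cup product and is compatible
with Cartesian products. It is also local: by excision, its restriction
over an open set $V\subset T$ can be computed in any open neighborhood of
$W\cap p^{-1}(V)$ in $p^{-1}(V)$.

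\section{A monomial basis for the cohomology ring}

We first express $B_i(\gamma,n)$ through an incidence variety. We then
pair products of these classes with test cycles, and deduce
Theorem~\ref{main}.

\begin{definition}
(i) For $r\ge1$, let $Z_{n,r}\subset\hil n\times X$ be the closure of
$\{(\xi,x)\mid\ell(\xi_x)=r\}$. It is empty if $r>n$.

(ii) For a sequence $\bs=(s_1,\dots,s_l)$ of positive integers with sum
$n$, let $\Gamma_\bs\subset\hil n\times X^l$ be the closure of
$$\{(\xi,y_1,\dots,y_l)\mid\text{the $y_i$ are distinct and }
\ell(\xi_{y_i})=s_i\text{ for all }i\}.$$
For $\beta\in H^*(X^l)$ put
$\Gamma_\bs(\beta)=p_{1*}([\Gamma_\bs]\cdot p_2^*\beta)\in H^*(\hil n)$,
where $p_1,p_2$ are the projections to $\hil n$ and $X^l$.

(iii) For any sequence $\br=(r_1,\dots,r_k)$ of positive integers,
possibly empty, put $d(\br)=\sum_j(r_j-1)$.
\end{definition}

By Theorem~\ref{known}\,(i), $Z_{n,r}$ has dimension $(r+1)+2(n-r)$,
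hence codimension $r+1$, and $\Gamma_\bs$ has dimension $n+l$. By
continuity of the Hilbert--Chow morphism, $x\in\Supp\xi$ at every point
of $Z_{n,r}$, and the cycle of $\xi$ is $\sum_is_iy_i$ at every point of
$\Gamma_\bs$.

The following description is essentially \cite[Lemma 3.28]{LQW2}. It
comes straight from the definitions.

\begin{lemma}\label{cycle}
For $1\le r\le n$ we have
$B_{r-1}(\gamma,n)=p_{1*}([Z_{n,r}]\cdot p_2^*\gamma)$.
\end{lemma}

\begin{proof}
The projection $Q^{[m,m-1]}\to\hil m$ is generically finite of degree
$m$. So $\q_1(1_X)^m|0\rangle=m!\cdot1_{\hil m}$, and
$B_{r-1}(\gamma,n)=\q_r(\gamma)(1_{\hil{n-r}})$. Forgetting $\eta$ maps
$Q^{[n,n-r]}$ birationally onto $Z_{n,r}$. Now apply the projection
formula.
\end{proof}

The next lemma contains all the geometry of the proof. Let
$\pi_i\colon X^l\to X$ be the $i$-th projection.

\begin{lemma}\label{pairing}
Let $\bs=(s_1,\dots,s_l)$ be a sequence of positive integers with sum
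$n$, and let $\br=(r_1,\dots,r_k)$ with $k\ge0$ and $1\le r_j\le n$. For
$\beta\in H^*(X^l)$ and $\gamma_1,\dots,\gamma_k\in H^*(X)$, put
$$I=\int_{\hil n}\Gamma_\bs(\beta)\cdot
\prod_{j=1}^kB_{r_j-1}(\gamma_j,n).$$

{\rm (i)} If $d(\br)<d(\bs)$, then $I=0$.

{\rm (ii)} If $d(\br)=d(\bs)$, then there are rational numbers $c_f$ with
\begin{equation}\label{sum}
I=\sum_fc_f\int_{X^l}\beta\cdot\prod_{j=1}^k\pi_{f(j)}^*\gamma_j,
\end{equation}
where $f$ ranges over the maps $\{1,\dots,k\}\to\{1,\dots,l\}$ such that
\begin{equation}\label{balance}
s_i-1=\sum_{j\in f^{-1}(i)}(r_j-1)\qquad\text{for all }i.
\end{equation}
If such a map $f$ is injective, then $c_f=\prod_{i=1}^l(-1)^{s_i-1}s_i$.
\end{lemma}

\begin{proof}
Write points of $N=\hil n\times X^l\times X^k$ as $(\xi,y,x)$, and let
$p$ be the projection to $X^l\times X^k$. Consider the subvarieties
$$W_0=\{(\xi,y)\in\Gamma_\bs\},\qquad
W_j=\{(\xi,x_j)\in Z_{n,r_j}\}\quad(1\le j\le k)$$
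of $N$. On their intersection, every $x_j$ lies in
$\Supp\xi=\{y_1,\dots,y_l\}$. Hence $p$ maps the intersection into
$$D=\bigcup_f\Delta_f,\qquad
\Delta_f=\{(y,x)\mid x_j=y_{f(j)}\text{ for all }j\}\cong X^l,$$
the union being over all maps $f\colon\{1,\dots,k\}\to\{1,\dots,l\}$.
So \eqref{support} gives a class
$$C(\bs;\br)\in H_{2e}(D),\qquad
e=(n+l+2k)-\sum_j(r_j+1)=2l+d(\bs)-d(\br).$$
We also use this notation when some $r_j>n$, in which case $W_j$ is empty
and the class is zero. Lemma~\ref{cycle} and the projection formula give
\begin{equation}\label{evaluate}
I=\big\langle\beta\otimes\gamma_1\otimes\cdots\otimes\gamma_k,\
C(\bs;\br)\big\rangle.
\end{equation}

(i) Here $e>2l=\dim D$, so $H_{2e}(D)=0$.

(ii) Here $e=2l$, so $C(\bs;\br)=\sum_fc_f[\Delta_f]$ for unique
$c_f\in\mathbb Q$. By \eqref{evaluate}, formula \eqref{sum} holds with
the sum taken over all maps $f$. It remains to examine the coefficient
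$c_f$ of a fixed $f$, which can be done locally.

Choose pairwise disjoint nonempty open sets $U_1,\dots,U_l\subset X$, and
put
$$V=\prod_iU_i\times\prod_jU_{f(j)}\subset X^l\times X^k.$$
The set $V$ meets $\Delta_f$ and no other component of $D$, so
$C(\bs;\br)$ restricts over $V$ to $c_f[\Delta_f\cap V]$. Let
$U_i^{[s_i]}\subset\hil{s_i}$ be the open set of subschemes supported in
$U_i$. The map
$(\xi_1,\dots,\xi_l)\mapsto\xi=\xi_1\sqcup\dots\sqcup\xi_l$ identifies
$\prod_iU_i^{[s_i]}$ with an open subset of $\hil n$. The part of $W_0$
over $V$ therefore lies in the open set
$$\prod_iU_i^{[s_i]}\times V\ \cong\
\prod_i\Big(U_i^{[s_i]}\times U_i\times U_i^{f^{-1}(i)}\Big).$$
In this open set, $W_0$ is given by the $l$ conditions
$(\xi_i,y_i)\in\Gamma_{(s_i)}$. For $j\in f^{-1}(i)$, the subschemes
$\xi$ and $\xi_i$ have the same length at $x_j\in U_i$, so $W_j$ is given
by the condition $(\xi_i,x_j)\in Z_{s_i,r_j}$. Each condition involves
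only one of the $l$ factors. Consequently $c_f[\Delta_f\cap V]$ is the
restriction to $\Delta_f\cap V\cong\prod_iU_i$ of the exterior product
$C_1\times\dots\times C_l$, where
$$C_i=C\big((s_i);(r_j)_{j\in f^{-1}(i)}\big)\in H_{2e_i}(X),\qquad
e_i=2+(s_i-1)-\sum_{j\in f^{-1}(i)}(r_j-1).$$
Here we used that, for a one-term sequence $(s_i)$, the set $D$ is a
single copy of $X$.

We have $\sum_ie_i=2l$, and \eqref{balance} says that every $e_i$ equals
$2$. If \eqref{balance} fails, then some $e_i>2$, so $C_i=0$ and $c_f=0$.
If \eqref{balance} holds, then $C_i=a_i[X]$ with $a_i\in\mathbb Q$, and
$c_f=\prod_ia_i$.

Suppose finally that $f$ is injective and satisfies \eqref{balance}. If
$f^{-1}(i)$ is empty, then $s_i=1$, and $a_i=1$ because $\Gamma_{(1)}$ is
the diagonal of $X\times X$. If $f^{-1}(i)=\{j\}$, then $r_j=s_i$. Apply
\eqref{evaluate} on $\hil{s_i}$, taking for $\beta$ the class of a point
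$x$ and for $\gamma_j$ the class $1_X$. Since
$\Gamma_{(s_i)}([x])=[M_{s_i}(x)]$ and $B_{s_i-1}(1_X,s_i)=[M_{s_i}]$,
Theorem~\ref{known}\,(ii) gives $a_i=(-1)^{s_i-1}s_i$.
\end{proof}

Now fix a homogeneous basis $S$ of $H^*(X)$ containing $1_X$. Let
$\{\gamma^\vee\}_{\gamma\in S}$ be the dual basis: for
$\gamma,\delta\in S$, the integral $\int_X\delta^\vee\gamma$ is $1$ if
$\delta=\gamma$ and $0$ otherwise.

\begin{definition}
(i) Let $\Lambda_n$ be the set of multisets
$\lambda=\{(r_1,\gamma_1),\dots,(r_l,\gamma_l)\}$ with $r_j\ge1$,
$\gamma_j\in S$ and $\sum_jr_j=n$, in which no pair $(r,\gamma)$ with
$\gamma$ of odd degree is repeated.

(ii) Call the pair $(1,1_X)$ \emph{trivial}, and let $k(\lambda)$ be the
number of nontrivial pairs in $\lambda$, counted with multiplicity. Fix
an enumeration of each $\lambda$ in which the nontrivial pairs come
first. Put $d(\lambda)=\sum_j(r_j-1)$ and
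$$B_\lambda=\prod_{j=1}^{k(\lambda)}B_{r_j-1}(\gamma_j,n),\qquad
T_\lambda=\Gamma_{(r_1,\dots,r_l)}
(\gamma_1^\vee\otimes\dots\otimes\gamma_l^\vee).$$
\end{definition}

\begin{theorem}\label{basis}
The monomials $B_\lambda$, $\lambda\in\Lambda_n$, form a linear basis of
$H^*(\hil n)$.
\end{theorem}

\begin{proof}
Theorem~\ref{known}\,(iii) says that $|\Lambda_n|=\dim H^*(\hil n)$. So
it is enough to show that the square matrix
$I_{\lambda\mu}=\int_{\hil n}T_\mu\cdot B_\lambda$ is invertible. Order
$\Lambda_n$ lexicographically by $(d(\lambda),k(\lambda))$, breaking ties
arbitrarily. We show that $I_{\lambda\mu}=0$ for $\lambda<\mu$ and that
$I_{\lambda\lambda}\ne0$.

Let $\lambda\le\mu$. Denote the nontrivial pairs of $\lambda$ by
$(r_1,\gamma_1),\dots,(r_k,\gamma_k)$, and all the pairs of $\mu$ by
$(s_1,\delta_1),\dots,(s_l,\delta_l)$. Then $d(\br)=d(\lambda)$ and
$d(\bs)=d(\mu)$. If $d(\lambda)<d(\mu)$, then $I_{\lambda\mu}=0$ by
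Lemma~\ref{pairing}\,(i). Otherwise $d(\lambda)=d(\mu)$ and
$k\le k(\mu)$, and $I_{\lambda\mu}$ is given by \eqref{sum}. The integral
attached to $f$ in that sum equals
\begin{equation}\label{factors}
\pm\prod_{i=1}^l\int_X\Big(\delta_i^\vee\prod_{j\in f^{-1}(i)}\gamma_j\Big).
\end{equation}

Suppose that $f$ satisfies \eqref{balance} and that \eqref{factors} is
nonzero. If $i$ is not in the image of $f$, then $s_i=1$ by
\eqref{balance} and $\delta_i=1_X$ by \eqref{factors}, so the $i$-th pair
of $\mu$ is trivial. Thus the image of $f$ contains
$\{1,\dots,k(\mu)\}$. Since $k\le k(\mu)$, we get $k=k(\mu)$, and $f$ is
a permutation of $\{1,\dots,k\}$. Now \eqref{balance} and
\eqref{factors} give
\begin{equation}\label{match}
(s_{f(j)},\delta_{f(j)})=(r_j,\gamma_j)\qquad(1\le j\le k).
\end{equation}
So $\lambda$ and $\mu$ have the same nontrivial pairs. As both belong to
$\Lambda_n$, they are equal. This proves that $I_{\lambda\mu}=0$ for
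$\lambda<\mu$.

For $\lambda=\mu$, we have just seen that only the permutations
satisfying \eqref{match} contribute to \eqref{sum}. Such a permutation
fixes every $j$ with $\gamma_j$ of odd degree, because those pairs are
not repeated. Hence
$\prod_j\pi_{f(j)}^*\gamma_j=\prod_j\pi_j^*\gamma_j$, and the integral
attached to $f$ equals the one attached to the identity, which is
$\pm1$. By Lemma~\ref{pairing}\,(ii), all these $f$ also have the same
nonzero coefficient $c_f$. Therefore $I_{\lambda\lambda}\ne0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Since $B_i(\gamma,n)$ is linear in $\gamma$, the $\mathbb Q$-subalgebra
generated by the stated classes does not depend on the basis $S$. It
contains every $B_\lambda$, so it equals $H^*(\hil n)$ by
Theorem~\ref{basis}.
\end{proof}

Theorem 3.23 of \cite{LQW2} adds that the generators satisfy the same
relations as the operators of cup product with them. This holds because
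a ring with unit acts faithfully on itself.

\begin{remark}
The coefficients $c_f$ of non-injective maps satisfying \eqref{balance}
record what happens when several multiple points are imposed at the same
place. They occur only on one side of the diagonal, which is why we never
have to compute them. For example, take $n=4$,
$\lambda=\{(3,1_X),(1,1_X)\}$ and $\mu=\{(2,1_X),(2,1_X)\}$, so that
$B_\lambda=B_2(1_X,4)$ and $B_\mu=B_1(1_X,4)^2$. Then
$I_{\lambda\lambda}=3$, $I_{\lambda\mu}=0$ and
$I_{\mu\mu}=2\cdot(-2)^2=8$. The fourth entry $I_{\mu\lambda}$ is one of
these coefficients, and its value does not affect invertibility.
\end{remark}

\end{document}
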